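# Thin Fingers and the Calculus of Combed 3-Manifolds with Concave Boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedetti and Petronio proved that compact oriented 3-manifolds with a concave combing are presented by branched standard spines, modulo sliding Matveev–Piergallini moves and snake moves. We give a simpler proof. The combing is encoded by one transverse disc, and its spine is made standard by pushing thin fingers out of this disc. The choice of fingers does not matter, because generic arcs in a 3-manifold are disjoint. The combinatorics reduces to identities between ordered tetrahedra on five vertices. The same tools eliminate the snake move and extend to pseudo-Legendrian links.

## Introduction

A branched standard spine carries a 3-manifold together with a non-singular vector field. The main theorem of Benedetti and Petronio in [1] (Theorem 2.1 there and below) turns this into a calculus for homotopy classes of fields with concave tangency to the boundary. It extends the closed case treated in their book [2], and their calculus for pseudo-Legendrian links is deduced from it.

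If regions are not required to be discs, results of this kind follow from general position: see Ishii [4] for closed manifolds and Petronio [10] for manifolds with boundary. The difficulty is to stay among standard spines, using only local moves. In [1] this is delegated to Section 4.4 and Proposition 4.5.6 of [2]. The boundary is handled there by sections with an extra component for each outgoing region, and these components must then be matched. Our proof uses none of this. It has three steps.

1. A lune move on a standard spine is a product of the allowed moves. One walks an end of the lune around its region, and a single identity covers all vertex crossings.
2. Whatever the boundary, a field cut along one suitable disc has a branched polyhedron as its orbit space. A homotopy of the field changes this polyhedron by lune moves and Matveev–Piergallini moves.
3. Thin fingers added to the disc make the polyhedron standard. Two systems of fingers can be made disjoint, and each can then be grown in the presence of the other by positive lune moves, which preserve standardness.

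The third step replaces the technical results of [2]. Besides general position, we quote only the reconstruction of a field from its spine, which is part of the statement of the theorem.

The main proof occupies Sections 1 and 2. Section 3 removes the snake move, without the case analysis used for this in [1]. Section 4 adds links. We leave aside the framed calculus of [1], which concerns a fixed spine and does not depend on the main theorem (see also [11]).

Several ingredients are borrowed. Transverse discs, and their comparison through disjoint ones, come from [4], [2] and [1]. For orbit spaces of traversing fields see [6], [10] and [11]. Walking the end of a lune goes back, in the unbranched case, to Matveev and Piergallini [8], [12], and the trouble caused by self-adjacencies is discussed in [3]. Relations like Lemma 1.3 are used in [9]. Common descendants under positive moves appear in [7], and long chains of lunes in [5]. Our contribution is the third step, together with the short branched arguments for Lemma 2.3 and Proposition 3.1.

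## 1. Branched spines as orbit spaces

**Manifolds and fields.** Manifolds are 3-dimensional, compact, connected and oriented. Diffeomorphisms preserve orientation, and fields have no zeros. A field is *concave* if it is tangent to the boundary only along circles, where the contact is quadratic and the orbit stays in the manifold on both sides. It is *traversing* if all its orbits are compact segments. A *trivial ball* is a round ball with the vertical field. A *trivial sphere* is a boundary sphere with exactly one tangency circle.

**Polyhedra.** A *branched polyhedron* is a compact connected simple polyhedron with a screw-orientation and a branching, as in [1], whose strata need not be cells. The local sheets of its regions are called *wings*. It is *standard* if it has a vertex and all its regions are discs. The singular set is then connected, so all edges are arcs.

**Boxes.** Let $w$ be a concave traversing field on $N$, and consider an orbit with $k$ tangencies. It has a thin neighbourhood, made of whole orbits, which we call a *box*. The box is obtained from $Q\times[0,k+1]$, with $Q$ a disc and the field vertical, by removing $k$ thin *plates* with rounded rims. Plate $j$ lies at height $j$ over a half-disc $S_j\subset Q$, cut off by an arc $c_j$. The floor and the ceiling are numbered $0$ and $k+1$. An orbit running from $i$ to $j$ gets the label $ij$.

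Call $w$ *generic* if always $k\le2$, with $c_1$ transverse to $c_2$ when $k=2$. The orbit space is then a branched polyhedron, oriented by $w$ and $N$.

- For $k=1$ we get an edge, with wings $01$, $12$ and $02$. We call $02$ the *long* wing.
- For $k=2$ we get a vertex. The wings $03,02,13,12$ are the quadrants of a copy of $Q$, and the wings $01$ and $23$ are attached along $c_1$ and $c_2$.

Conversely, the thickening $(M(P),v(P))$ of a branched standard spine $P$ is built by gluing such boxes. We use this construction in the following form ([2, Theorem 4.1.9] and [10, Theorem 1.4]; there $P$ is drawn inside the manifold).

**Proposition 1.1.** *The field $v(P)$ is concave, traversing and generic, with orbit space $P$. Any such field with orbit space $P$ agrees with it up to diffeomorphism and rescaling.*

**Dual simplices.** The labels describe the dual triangulation. A vertex of $P$ is dual to an ordered tetrahedron $0123$, an edge to an ordered face, and a wing $ij$ to the edge $ij$. We name simplices by listing symbols for their vertices. These symbols are local, and the outer faces of a configuration may be glued to each other.

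**Moves.** Suppose that distinct tetrahedra $acde$ and $bcde$ meet along $cde$, and extend their orders to the five symbols. The positive *MP move across $cde$* replaces them by $abcd$, $abce$, $abde$, and *creates* $ab$. It is *sliding* unless $a,b$ are the two lowest or the two highest symbols. Counting orientations, this gives the sixteen sliding moves of [1]. (The four excluded moves create a new disc in the boundary pattern.) From now on all MP moves are sliding.

Let $\alpha$ be a proper arc in a region $R$, with ends at distinct points of edges. Let $R$ be dual to $xy$, with $x<y$, and let the ends be dual to faces $xyz$ and $xyz'$. The first end is *low*, *middle* or *high* according as $z<x$, $x<z<y$ or $y<z$, and similarly for the second. Thus an end is middle when $R$ is the long wing there. The arc is *admissible* unless both ends are low or both are high.

The *lune* along an admissible arc opens up the two faces and inserts two tetrahedra $xyzz'$, glued to each other along $xzz'$ and $yzz'$. If both ends are middle there are two versions, $z<z'$ and $z'<z$. The result is denoted by $P_\alpha$. A lune cuts $R$ along $\alpha$, adds a bigon dual to $zz'$, and does not change the topology of the other regions.

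The *snake move* is the lune along a small arc in a long wing, with its ends next to each other on one edge. Its two versions are mirror images.

These moves make sense on all branched polyhedra. Lunes, always taken in the positive direction, preserve standardness. So do MP moves, in both directions.

**Lemma 1.2.** (i) *In a box with two plates, let $c_1,c_2$ pass from being disjoint to crossing twice. The orbit space undergoes a lune, and every lune arises in this way.*

(ii) *In a box with three plates, let $c_1,c_2,c_3$ pass through a triple point. The orbit space undergoes an MP move creating $ab$, with $a\in\{0,1\}$ and $b\in\{3,4\}$, or its inverse. Every such move arises in this way.*

*Proof of* 1.2. (i) The strip between $c_1$ and $c_2$ has one of the labels $03,02,13,12$. An arc across it has ends (middle, middle), (middle, high), (low, middle), (low, high) respectively. The two new vertices are both $0123$, and the bigon between them has the complementary label.

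(ii) Take the $c_j$ straight. Each label is then carried by a convex set, so tetrahedra are glued as their labels indicate.

- The point $c_1\cap c_2$ gives $0123$ if it lies in $S_3$, and $0124$ otherwise.
- The point $c_2\cap c_3$ gives $1234$ if it lies in $S_1$, and $0234$ otherwise.
- The point $c_1\cap c_3$ gives no vertex if it lies in $S_2$, and $0134$ otherwise.

At the triple point each alternative switches. So a set of facets of the simplex $01234$ is replaced by its complement, which is the stated move. The sides $S_j$ and the orientation can be chosen freely, so all cases occur. $\boxed{1.2}$

**Lemma 1.3.** *Let an MP move across the face $x<c<y$ create $ab$. Then an MP move across $abc$, creating a new edge $xy$, can follow it. Together they give a lune in the wing $xy$, with ends on $xya$ and $xyb$.*

*Proof of* 1.3. The first move gives $abxy$, $abxc$, $abcy$. The second is sliding, since $x<c<y$, and replaces the last two tetrahedra by $abxy$, $acxy$, $bcxy$. We recover the original pair, together with two copies of $abxy$ glued along $abx$ and $aby$. The arc is admissible because the first move is sliding. $\boxed{1.3}$

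**Corollary 1.4.** *Lunes and MP moves on a standard $P$ are realized by homotopies of $v(P)$ supported in the interior of $M(P)$.*

*Proof of* 1.4. By changing the field between consecutive plates we can move the arcs $c_j$ independently. This realizes the moves of Lemma 1.2. In any other MP move, $a$ or $b$ is the median symbol. The second move of Lemma 1.3 is then of the type in Lemma 1.2(ii), so the first is realized as well. $\boxed{1.4}$

## 2. The calculus for concave combings

**Definitions and statement.** Let $\mathrm{Comb}$ be the set of pairs $(M,v)$, with $v$ concave and no trivial sphere in $\partial M$, up to diffeomorphism and homotopy through concave fields. Closed manifolds are allowed. Let $\mathcal B$ be the set of branched standard spines $P$ such that $\partial M(P)$ contains exactly one trivial sphere. Capping it with a trivial ball defines $C(P)\in\mathrm{Comb}$.

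Write $P\sim P'$ if $P$ and $P'$ are related, through standard spines, by sliding MP moves, snake moves and their inverses. Write $P\approx P'$ if MP moves and their inverses suffice.

**Theorem 2.1.** *The map $C:\mathcal B\to\mathrm{Comb}$ is surjective, and $C(P_0)=C(P_1)$ if and only if $P_0\sim P_1$.*

By Corollary 1.4 the moves preserve $\mathcal B$ and $C$. We prove the rest following the three steps of the introduction.

**Lunes on standard spines.** Sliding one end of $\alpha$ along an edge does not change $P_\alpha$, provided that it does not pass the point of $P$ occupied by the other end. At a vertex we have the following.

**Lemma 2.2.** *Let $P$ be standard. Let $\alpha,\alpha'$ be admissible arcs that differ by sliding one end past a vertex, away from the other end. Then each version of $P_\alpha$ is $\approx$ to a version of $P_{\alpha'}$.*

*Proof of* 2.2. Let the fixed end be dual to $xyz$. Let the moving end go from $xyz'$ to $xyz''$, past the tetrahedron $T=xyz'z''$. Let $A,A'$ be the tetrahedra of the lune, with $A$ adjacent to $T$. The orders of $A$ and $T$ agree on $xyz'$, so they extend to the five symbols. Fix any extension.

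The move on $A\cup T$ creating $zz''$ gives $xyzz''$, $xzz'z''$, $yzz'z''$. The last two, together with $A'$, surround $zz'$. The inverse move removing $zz'$ replaces these three by $xyzz''$ and $xyz'z''$. We now have two copies of $xyzz''$, glued along $xzz''$ and $yzz''$, and a copy of $T$ on the other side of this pair. This is $P_{\alpha'}$.

Since $\alpha$ is admissible, $z,z'$ are neither the two lowest nor the two highest symbols. The same holds for $z,z''$, since $\alpha'$ is admissible. So both moves are sliding. $\boxed{2.2}$

**Lemma 2.3.** *If $P$ is standard and $\alpha$ is admissible, then $P_\alpha\sim P$.*

*Proof of* 2.3. Let $p,q$ be the ends of $\alpha$ on the boundary circle of the disc $R$. A point of an edge occurs three times on the boundaries of regions: once as a low, once as a middle and once as a high point. Call the other two occurrences of $p$ its *twins*.

*Case 1: $p$ is middle and at most one of its twins lies on $\partial R$.* In one of the two directions, $q$ can slide along $\partial R$ until it is next to $p$ without meeting a twin. All the arcs on the way are admissible, and the last one gives a snake move. Apply Lemma 2.2 at each vertex passed.

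*Case 2: one end, say $p$, is not middle.* Its edge is dual to a face $a<b<c$, and $R$ is the wing $ab$ or $bc$. Perform a snake move on this edge next to $p$, in both $P$ and $P_\alpha$. It is enough to treat the new spines.

The end $p$ is now next to a vertex $abb'c$, with $b<b'$. By choosing the version of the snake we may put $p$ on either of the faces $abc$ and $ab'c$. If $R$ was the wing $ab$, put $p$ on $ab'c$ and slide it past the vertex to $abb'$. If $R$ was the wing $bc$, put $p$ on $abc$ and slide it to $bb'c$. In both cases $p$ becomes middle, and one of its twins lies on the new bigon $bb'$. Lemma 2.2 and Case 1 conclude.

*Case 3: both ends are middle.* Slide $q$ along $\partial R$ until it is next to $p$ or first ceases to be middle. No twin of $p$ is passed, since the twins are not middle. By Lemma 2.2 we reach a snake move or Case 2. $\boxed{2.3}$

**Complete discs.** Let $v$ be concave on $M$. A *system* is a finite union of disjoint closed discs in the interior of $M$, transverse to $v$. It is *complete* if every forward orbit either leaves $M$ or meets the interior of the system at a positive time. By compactness the time needed is uniformly bounded, and completeness is an open condition.

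Let $D$ be a complete disc. Thickening it along $v$ to a thin lens gives a trivial ball. On the complement $N$ of this ball, $v$ is concave and traversing. Its orbits correspond to those of $v$ cut at the interior of $D$. If this field is generic, we call $(v,D)$ *generic* and denote the orbit space by $P(v,D)$.

Let $M$ have no trivial boundary sphere. Proposition 1.1 gives two facts.

- If $P(v,D)$ is standard, it lies in $\mathcal B$ and $C(P(v,D))=[M,v]$.
- Every $P\in\mathcal B$ has this form: take for $D$ the equatorial disc of the capping ball.

**Lemma 2.4.** *Every concave field has a complete disc. If $(v_t)$ is a homotopy of concave fields and $D_0,D_1$ are complete for $v_0,v_1$, then, after reparametrizing, there is an isotopy $(D_t)$ with $D_t$ complete for $v_t$.*

*Proof of* 2.4. Fix $v$. We first find a complete system missing a given finite union $K$ of transverse discs. By compactness there are finitely many small flow cylinders such that every forward orbit leaves $M$ or runs through the inside of one of them. Treat the cylinders in turn. Each vertical segment of a cylinder meets $K$, and the discs already chosen, in a finite set. So finitely many small horizontal discs, at distinct heights and missing all of these, intercept all the segments.

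A generic arc is nowhere tangent to $v$, so it is the core of a band transverse to $v$. The complement of a system is connected. Hence we can join the discs of a complete system by bands into one complete disc.

Now let $D_0,D_1$ be complete for the same $v$. If they are disjoint, join them by a band into a disc $D$. Expand $D_0$ to $D$ and then shrink $D$ to $D_1$. All the discs on the way are complete.

In general, choose disjoint complete systems $E_0,E_1$ missing $D_0\cup D_1$. Connect $E_0$ by arcs missing $D_0\cup E_1$, and $E_1$ by arcs missing $D_1\cup E_0$. Generically all these arcs are disjoint. Thin bands around them give complete discs $D_0',D_1'$, and consecutive terms of $D_0,D_0',D_1',D_1$ are disjoint.

Finally, for a homotopy $(v_t)$, openness gives a subdivision of $[0,1]$ with one complete disc for each subinterval. At the subdivision points, stop the homotopy and change disc as above. $\boxed{2.4}$

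**Lemma 2.5.** *If $D$ is complete for $v$, a small perturbation of $v$ makes $(v,D)$ generic. A homotopy $(v_t)$ with generic ends, along which $D$ stays complete, can be perturbed relative to its ends to be generic except at finitely many times. At each of these, one event of Lemma 1.2, or its inverse, occurs in one box.*

*Proof of* 2.5. Finitely many boxes cover the compact family of orbits. Perturbing the field between consecutive plates moves the arcs $c_j$ independently, so the usual transversality theorem for plane curves applies. Quadratic tangencies and transverse triple points have codimension one. All other degeneracies, including two simultaneous ones, have higher codimension. $\boxed{2.5}$

**Fingers.** Let $(v,D)$ be generic and set $P=P(v,D)$. A *finger* is an embedded arc in the interior of $M$, nowhere tangent to $v$, which starts on $\partial D$, prolongs $D$ outwards, and is otherwise disjoint from $D$.

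Let $\Gamma$ be a finite set of disjoint fingers in general position. Thus its projection to $P$ misses the vertices, and crosses the edges and itself transversely at distinct points. Add to $D$ a thin transverse band with a round tip along each finger. The new disc is complete and generic, and we denote its polyhedron by $P[\Gamma]$. For thin bands, $P[\Gamma]$ depends only on the projection of $\Gamma$ and on the vertical order at its double points. In particular it is stable under small perturbations of $\Gamma$ and $v$.

**Lemma 2.6.** (i) *If $\Gamma\subset\Gamma'$, then $P[\Gamma']$ is obtained from $P[\Gamma]$ by lunes.*

(ii) *There is a finger $\gamma$ such that $P[\gamma]$ is standard. Given a thin box $U$ in which a lune or a positive MP move is to be performed on $P$, we can take $\gamma$ disjoint from $U$.*

*Proof of* 2.6. (i) Grow the new bands one at a time. The polyhedron changes only when the tip passes an orbit tangent to another rim. This rim gives an edge of $P$ or is a side of a band, possibly the growing one. Each time, two arcs in a box pass from being disjoint to crossing twice. By Lemma 1.2(i) this is a lune.

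(ii) Since $P$ is connected and has singular points, every region has non-empty boundary. Choose a non-empty family of disjoint proper arcs cutting all regions into discs. The image of $U$ meets the regions in half-discs along their boundaries and, for a lune, in a neighbourhood of one proper arc. So the family can be chosen to miss it.

Lift the arcs to $N$ and prolong them slightly at both ends. Connect them in a row, starting from $\partial D$, to get a finger $\gamma$. The connecting arcs can avoid $U$, because $U$ is a thin neighbourhood of an orbit and does not disconnect $N$.

Since $\gamma$ crosses an edge, $P[\gamma]$ has a vertex. Its regions are made of two kinds of orbits.

- The orbits missing the band fill the regions of $P$, minus a thin neighbourhood of the projection of $\gamma$. The resulting pieces are discs, because the projection contains the cutting arcs and each of its parts in a region is connected to the boundary of that region.
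- The orbits with an end on the band fill thin rectangles along $\gamma$. These are whole regions, except for the two at the base of the band, each of which is attached along one side to one of the previous discs.

So all regions are discs. $\boxed{2.6}$

The next lemma is the main point of the proof.

**Lemma 2.7.** *If $P[\Gamma]$ and $P[\Gamma']$ are both standard, then $P[\Gamma]\sim P[\Gamma']$.*

*Proof of* 2.7. After a small perturbation, $\Gamma$ and $\Gamma'$ are disjoint and jointly in general position. By Lemma 2.6(i), $P[\Gamma\cup\Gamma']$ is obtained by lunes from each of the two spines. Lunes preserve standardness, so Lemma 2.3 applies to every one of them. $\boxed{2.7}$

Thus a generic pair $(v,D)$ determines a $\sim$-class $\sigma(v,D)$, that of any standard $P[\Gamma]$. If $P(v,D)$ is already standard, it represents $\sigma(v,D)$, since $\Gamma$ may be empty.

**Conclusion.**

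*Proof of* 2.1. Given $[M,v]\in\mathrm{Comb}$, choose a complete disc and make $v$ generic, by Lemmas 2.4 and 2.5. Lemma 2.6(ii) gives a standard $P[\gamma]$, and $C(P[\gamma])=[M,v]$. So $C$ is surjective.

Suppose that $C(P_0)=C(P_1)$. Then $P_i=P(v_i,D_i)$ for homotopic concave fields $v_0,v_1$ on one manifold. Take $(v_t,D_t)$ as in Lemma 2.4. Pulling back by an ambient isotopy, we may assume that $D_t=D$ is constant. Perturb $(v_t)$ as in Lemma 2.5. It suffices to show that $\sigma(v_t,D)$ is constant.

It is locally constant at generic times, by the stability of $P[\gamma]$. Just before and just after an exceptional time, the two polyhedra agree outside a thin box $U$. Name them $P^-$ and $P^+$, so that $P^+$ is obtained from $P^-$ by a lune or a positive MP move in $U$. Choose $\gamma$ missing $U$ with $P^-[\gamma]$ standard. Then $P^+[\gamma]$ is obtained from $P^-[\gamma]$ by the same move. It is therefore standard, and equivalent to $P^-[\gamma]$ by definition or by Lemma 2.3. Hence $\sigma$ is constant and $P_0\sim P_1$. $\boxed{2.1}$

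## 3. Dispensing with the snake move

Call a standard spine *rigid* if no sliding MP move, positive or negative, applies to it. We recover the refinement given in [1, Proposition 2.3(ii),(iii)].

**Proposition 3.1.** *The result of a snake move is never rigid. If $P_0\sim P_1$ and neither spine is rigid, then $P_0\approx P_1$.*

*Proof of* 3.1. A positive MP move applies across a face whenever the two adjacent tetrahedra are distinct and one of the two opposite symbols lies between two symbols of the face. After a snake move this holds for the two outer faces of the inserted pair, which proves the first assertion.

Write $P_f$ for either snake move on the face $f$. We show that $P_f\approx P$ for all $f$ if $P$ is not rigid. By Lemma 1.3, a spine admitting a negative MP move also admits a positive one. So a positive move applies across some face $g=xcy$, with $x<c<y$ and opposite symbols $a,b$.

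*Step 1: $P_g\approx P$, by moves inside the two tetrahedra at $g$.* Lemma 1.3 gives a lune with ends on $xya$ and $xyb$. Slide the ends in turn onto $g$, by Lemma 2.2, using the given order of the five symbols. In the last slide the two copies of $c$ can be ordered either way. So we obtain both snakes.

*Step 2: $P_f\approx P$ for every $f$.* Take a shortest chain $g=g_0,T_1,g_1,\dots,T_n,g_n=f$, where $g_{i-1}$ and $g_i$ are faces of the tetrahedron $T_i$. We argue by induction on $n$, the case $n=0$ being Step 1. Let $T_1=axcy$.

By Step 1, insert a snake on $g$, so that $T_1$ is adjacent to a tetrahedron $xcc'y$. Choose $c<c'$ if $g_1=acy$, choose $c'<c$ if $g_1=axc$, and choose either if $g_1=axy$. Then perform the MP move creating $ac'$, and call the result $P'$.

Now $g_1$ is a face of a tetrahedron whose fourth symbol $c'$ lies between two symbols of $g_1$. The other faces of this tetrahedron are new, so it is not glued to itself along $g_1$. Hence a positive MP move applies across $g_1$.

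By minimality, $T_2,\dots,T_n$ and $f$ have survived, so $P'_f\approx P'$ by induction. The moves from $P$ to $P'$ can also be performed after the snake on $f$. Therefore $P_f\approx P'_f\approx P'\approx P$.

*Step 3: conclusion.* In a sequence of moves from $P_0$ to $P_1$, a rigid $P$ can only occur between two spines $P_f$ and $P_{f'}$. Replace it by the spine carrying both snakes. All spines in the sequence are now non-rigid, and Step 2 eliminates the snake moves. $\boxed{3.1}$

## 4. Adding a pseudo-Legendrian link

**Statement.** Call a link *transverse* if it is nowhere tangent to the field. Let $\mathrm{PLeg}$ be the set of triples $(M,v,L)$, with $[M,v]\in\mathrm{Comb}$ and $L$ transverse, up to diffeomorphism and simultaneous deformation of $v$ and $L$.

A generic transverse link in $M(P)$ projects to a diagram $\Delta$ on $P$, which determines it up to transverse isotopy. In a box, its strands are further plane curves. A generic transverse isotopy therefore changes $\Delta$ by *diagram moves*:

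- a strand passes through a tangency with a strand or with an edge;
- a strand passes through a crossing, through the intersection of a strand with an edge, or through a vertex.

These are the pseudo-Legendrian Turaev moves of [1]. We allow them in all positions with respect to the branching, and do not try to shorten the list. Write $\equiv$ for the relation they generate. With this convention, the next result is Theorem 4.1 of [1].

**Theorem 4.1.** *Pairs $(P,\Delta)$ with $P\in\mathcal B$ non-rigid, modulo diagram moves and sliding MP moves performed away from $\Delta$, correspond bijectively to $\mathrm{PLeg}$.*

**Lemma 4.2.** *Let $P$ be standard.*

(i) *Let $K\subset P$ be a finite union of disjoint embedded arcs, each made of an arc in a region followed by an arc in a closed edge (either part may be absent). Every diagram is $\equiv$ to one missing $K$.*

(ii) *If $\Delta\equiv\Delta'$ on $P$ and both miss an admissible arc $\alpha$, then $\Delta\equiv\Delta'$ on $P_\alpha$.*

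*Proof of* 4.2. (i) At an intersection of a strand with $K$, lift the remaining part of that arc of $K$. Drag the strand along a thin transverse band around the lift, past its end. This removes the intersection and creates no other.

(ii) If an end of $\alpha$ is not middle, the lune is realized by cutting a notch along $\alpha$ in the plate at that end. Then $M(P)\subset M(P_\alpha)$, with the same field, and the claim is clear.

If both ends are middle, the lune is realized by growing a thin finger from one plate. A generic transverse isotopy in $M(P)$ crosses the core of this finger finitely many times. Replace each crossing by dragging the strand along the core, around the tip and back. The new isotopy is transverse and misses a sufficiently thin finger. $\boxed{4.2}$

*Proof of* 4.1. The moves preserve the class in $\mathrm{PLeg}$, since the homotopies of Corollary 1.4 can be taken away from the link.

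By Lemma 4.2, a lune acts on $\equiv$-classes of diagrams: move the diagram off $\alpha$, then perform the lune. An isotopy of $\alpha$ just drags the diagram along. Every other step in the proofs of 2.2, 2.3 and 3.1 takes place near a set $K$ as in Lemma 4.2(i). This set consists of a lune arc, possibly prolonged to a vertex, or of a closed edge, together with at most one further disjoint snake arc. We may keep the diagram away from it, so these three statements hold for pairs.

Now repeat the rest of Section 2 with all discs, bands and fingers disjoint from the link. Lemma 2.4 still applies, because disjointness is an open condition and a transverse link meets each orbit segment in a finite set. In Lemmas 2.5 and 2.6(i), lunes and MP moves generically occur away from the diagram, and the only new events are diagram moves. Each of these occurs in a thin box around one orbit, which the finger of Lemma 2.6(ii) can avoid as before.

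Thus every triple is represented by a pair, and the class $\sigma$ of this pair is well defined and constant along deformations. Proposition 3.1, for pairs, removes the rigid spines and the snake moves. $\boxed{4.1}$
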